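# Lasso and Slope for Lévy-driven Ornstein–Uhlenbeck processes: a proof without chaining

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dexheimer and Strauch proved that Lasso and Slope estimate a sparse Ornstein–Uhlenbeck drift at the minimax rate $s\log(ed^2/s)/T$, with tuning parameters that do not depend on the confidence level. Their proof rests on the majorizing measure theorem, Gaussian concentration and a bound on Gaussian order statistics. We replace all three by one Gaussian integral and one union bound. We then treat both estimators in a single computation, with no case distinction. The oracle inequalities are recovered with their stated constants, an explicit tuning constant and a smaller failure probability. We also give a direct proof of the matching lower bound.

## 1. Setting and results

The setting is that of Dexheimer and Strauch [DS]. Statement numbers refer to their arXiv version of May 2022.

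Let $X$ be the stationary solution in $\mathbb R^d$ of
$$dX_t=-A_0X_t\,dt+dZ_t .$$
The eigenvalues of $A_0$ have positive real parts. The Lévy process $Z$ is square integrable and independent of $X_0$. Its Brownian part is $\Sigma W$, where $\Sigma$ is known and invertible. Put
$$\hat C=\frac1T\int_0^TX_tX_t^\top dt,\qquad C_\infty=\mathbb E\,X_0X_0^\top,$$
and let $0<\kappa_{\min}\le\kappa_{\max}$ be the extreme eigenvalues of $C_\infty$. As in [DS], let $H$ be a function such that, for all unit vectors $x$ and all $T,r>0$,
$$\mathbb P\big(|x^\top(\hat C-C_\infty)x|\ge r\big)\le H(T,r).\tag{H}$$

We identify $d\times d$ matrices with vectors in $\mathbb R^n$, where $n=d^2$. The Euclidean inner product and norm are written $\langle\cdot,\cdot\rangle$ and $|\cdot|$. The sorted absolute entries of $u$ are $u_1^\#\ge\dots\ge u_n^\#$. We call $u$ *$s$-sparse* if it has at most $s$ nonzero entries. The prediction loss is
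$$q(u)=\frac1T\int_0^T|uX_t|^2dt=\operatorname{tr}(u\hat Cu^\top).$$

We use the parameter $\theta=\Sigma^{-1}A$, with true value $\theta_0=\Sigma^{-1}A_0$. One observes $X$ on $[0,T]$ together with its continuous part $X^c$, which satisfies $dX^c_t=-A_0X_t\,dt+\Sigma\,dW_t$. The normalized negative log-likelihood is
$$\mathcal L(\theta)=\frac1T\int_0^T(\theta X_{t-})^\top\Sigma^{-1}dX_t^c+\frac12q(\theta).$$
Substituting for $dX^c$ gives
$$\mathcal L(\theta)=\langle\xi,\theta\rangle+\tfrac12q(\theta-\theta_0)-\tfrac12q(\theta_0),\qquad \xi=\frac1T\int_0^TdW_t\,X_{t-}^\top .\tag{1}$$

Fix $s\in\{1,\dots,n\}$, put $L=\log(2en/s)$, and choose any
$$\tau\ge16\sqrt{\kappa_{\max}/T}.$$
The estimator $\hat\theta$ minimizes $\mathcal L+J$, where $J(u)=\sum_{j=1}^n\lambda_ju_j^\#$ and
$$\lambda_j=\tau\sqrt L\quad\text{(Lasso)},\qquad\qquad \lambda_j=\tau\sqrt{\log(2n/j)}\quad\text{(Slope)}.$$
The Slope estimator does not depend on $s$. By the rearrangement inequality, $J(u)=\max_\pi\sum_j\lambda_j|u_{\pi(j)}|$ over permutations $\pi$, so $J$ is a norm.

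**Theorem 1 (upper bounds).** Let $\hat\theta$ be either estimator. Let $T>0$ and $\varepsilon\in(0,1)$, and put $M=\max\{sL,\log(2/\varepsilon)\}$. There is an event of probability at least
$$1-\frac\varepsilon2-d^2H\Big(T,\frac{\kappa_{\min}}{6d}\Big)$$
on which (a) and (b) hold for all $s$-sparse $\theta$.

**(a)** Whether or not $\theta_0$ is sparse,
$$q(\hat\theta-\theta_0)+J(\hat\theta-\theta)\le q(\theta-\theta_0)+\frac{8\tau^2M}{\kappa_{\min}} .$$

**(b)** If $\theta_0$ is $s$-sparse, the same inequality holds with $2J(\hat\theta-\theta)$ on the left.

There is also a bound in expectation.

**(c)** If $\theta_0$ is $s$-sparse and $Q=\{\|\hat C-C_\infty\|_{\rm op}\le\kappa_{\min}/2\}$, then
$$\mathbb E\Big[\mathbf 1_Q\big(q(\hat\theta-\theta_0)+2J(\hat\theta-\theta_0)\big)\Big]\le\frac{8\tau^2sL}{\kappa_{\min}} .$$

**Theorem 2 (lower bound).** Let $Z$ be a standard Brownian motion. Let $d\ge4$, $2d\le s\le d^2$, $1\le p<\infty$ and $T>0$. For every estimator $\hat A$ there is an $s$-sparse $A_0$ in the model, with $C_\infty=I$, such that
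$$\mathbb P_{A_0}\Big(\|\hat A-A_0\|_p\ge\frac{\psi}{144}\Big)\ge\frac14,\qquad \psi=s^{1/p}\sqrt{\frac{\log(ed^2/s)}T}.$$
Here $\|\cdot\|_p$ is the entrywise $\ell_p$ norm.

Theorem 1 contains the main results of [DS], Propositions 2.2 and 2.4, together with their Corollaries 2.3, 2.5 and 2.6. Theorem 2 is their Theorem 2.7 with explicit constants. Section 6 checks this in detail.

## 2. Previous work and what is new

For Brownian noise, Gaïffas and Matulewicz [GM] and Ciołek, Marushkevych and Podolskij [CMP] obtained Lasso bounds with a suboptimal logarithm. Their tuning parameters depend on the confidence level. In linear regression, Bellec, Lecué and Tsybakov [BLT] had removed both defects.

Dexheimer and Strauch carried this over to Ornstein–Uhlenbeck processes. The difficulty is that the coordinates of $\xi$ are dependent and not Gaussian. They therefore compare $\xi$ with a Gaussian vector, using generic chaining and the majorizing measure theorem, and then solve the Gaussian problem. Nakakita [N] follows their strategy for independent paths. Dexheimer and Jeszka [DJ] prove analogous inequalities for truncated estimators based on discrete observations. All three papers leave the universal constant in the tuning parameter unspecified.

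The majorizing measure theorem and the sub-Gaussian comparison theorem now have new and shorter proofs [L, vH, Z, ST]. The simplest earlier route that I know is to insert one of these into [DS]. This shortens the reduction to the Gaussian problem, but that problem must still be solved. The proof below needs neither the reduction nor the Gaussian estimates.

| Task | In [DS] | Here |
|---|---|---|
| Noise | Majorizing measures, Gaussian concentration and [BLT, Prop. E.2] | A Gaussian integral and a union bound |
| Oracle inequalities | Two proofs, with two cases each | One sum of three inequalities |
| Covariance | A net of exponential size | Polarization with $d^2$ vectors |
| Lower bound | A sparse packing lemma and a multiple-hypothesis testing theorem | A count of one Hamming ball and Jensen's inequality |

The only non-elementary facts used are that a stochastic exponential has mean at most one (Theorem 1) and Girsanov's formula (Theorem 2). No result of [DS] or [BLT] is used in either proof.

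The rates are due to [DS], and the contribution here is the proof. It also improves the statement in two ways. The unspecified constant $c_*$ of [DS] becomes $8$. The factor $(21\min\{d,e\})^d$ multiplying $H$ becomes $d^2$.

Several ingredients are known.

- The Gaussian integration in Lemma 3 is a standard device; see [HKZ].
- The weighted union bound over supports comes from model selection [BM].
- The index $k$ in Lemma 3 is a Benjamini–Hochberg step-up index [BH].
- For Gaussian noise, the excess of the sorted noise over Slope weights is studied in [SC, FZ].
- Inequalities (5) and (7) are the usual ones from [BLT]. We reprove them.
- The lower bound uses the antisymmetric perturbations of [GM]. Counting in place of packing is an idea found in [DW].

## 3. The noise lemma

**Lemma 3.** Let $\xi$ be a random vector in $\mathbb R^n$, $Q$ an event and $\sigma>0$. Suppose that
$$\mathbb E\big[\mathbf 1_Qe^{\langle\xi,v\rangle}\big]\le e^{\sigma^2|v|^2/2}\qquad\text{for all }v\in\mathbb R^n.\tag{2}$$
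Put $w_j=2\sigma\sqrt{\log(8n/j)}$. Then there is a random variable $Y\ge0$, with $\mathbb P(Q\cap\{Y>y\})\le e^{-y}$ for all $y\ge0$, such that for all $1\le s\le n$ and all $u\in\mathbb R^n$,
$$\langle\xi,u\rangle\le\sqrt{sw_s^2+4\sigma^2Y}\;|u|+\sum_{j>s}w_ju_j^\# .\tag{3}$$

*Proof.* Let $S$ be a set of $k$ coordinates, and let $\xi_S$ be the restriction of $\xi$ to $S$. Let $g$ be an independent standard Gaussian vector in $\mathbb R^S$. Put $v=g/(\sqrt2\sigma)$ in (2) and integrate over $g$:
$$\mathbb E\big[\mathbf 1_Qe^{|\xi_S|^2/(4\sigma^2)}\big]\le\mathbb E\,e^{|g|^2/4}=2^{k/2}.$$
Let $Y$ be the least nonnegative number such that
$$|\xi_S|^2\le kw_k^2+4\sigma^2Y\qquad\text{for all }k\ge1\text{ and all }S\text{ of size }k.\tag{4}$$
Markov's inequality, $\binom nk\le(en/k)^k$ and $\sqrt2\,e<4$ give
$$\mathbb P(Q\cap\{Y>y\})\le\sum_{k=1}^n\binom nk2^{k/2}\Big(\frac k{8n}\Big)^ke^{-y}\le e^{-y}\sum_{k\ge1}2^{-k}=e^{-y}.$$

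It remains to deduce (3) from (4). Let $k$ be the largest element of $\{s\}\cup\{j:\xi_j^\#>w_j\}$, and define
$$z_j=\xi_j^\#\ \ (j\le s),\qquad z_j=\xi_j^\#-w_k\ \ (s<j\le k),\qquad z_j=0\ \ (j>k).$$
Since $w$ is decreasing and $k$ is maximal, $\xi_j^\#\le z_j+w_j\mathbf 1_{j>s}$ for every $j$. Hence
$$\langle\xi,u\rangle\le\sum_j\xi_j^\#u_j^\#\le|z|\,|u|+\sum_{j>s}w_ju_j^\#.$$
For $s<j\le k$ we have $\xi_j^\#\ge\xi_k^\#>w_k$, so $z_j^2\le(\xi_j^\#)^2-w_k^2$. Applying (4) to the $k$ largest coordinates gives
$$|z|^2\le\sum_{j\le k}(\xi_j^\#)^2-(k-s)w_k^2\le sw_k^2+4\sigma^2Y\le sw_s^2+4\sigma^2Y.\qquad\square$$

In (3), the random variable $Y$ appears only in the coefficient of $|u|$. The curvature of the likelihood will absorb that term, so the penalty has to absorb only the deterministic sum. This is why the tuning does not depend on the confidence level.

## 4. Proof of Theorem 1

**Step 1: the noise satisfies (2).** Take $Q$ as in part (c), and put $\sigma=\tau/13$. For fixed $v$, the variable
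$$\langle\xi,v\rangle=\frac1T\int_0^T(vX_{t-})^\top dW_t$$
is the terminal value of a continuous local martingale with quadratic variation $q(v)/T$. Therefore
$$\mathbb E\exp\Big(\langle\xi,v\rangle-\frac{q(v)}{2T}\Big)\le1.$$
On $Q$ we have
$$\frac{q(v)}T\le\frac{3\kappa_{\max}}{2T}|v|^2\le\frac{3\tau^2}{512}|v|^2\le\sigma^2|v|^2 .$$
So (2) holds. Let $Y$ be the variable given by Lemma 3.

**Step 2: one inequality for both estimators.** Put $\Lambda=\tau\sqrt{sL}$. Both weight sequences are nonincreasing and satisfy
$$\sum_{j\le s}\lambda_j^2\le\Lambda^2,\qquad\qquad 2w_j\le\tau\sqrt{\log(2n/j)}\le\lambda_j\quad(j>s).$$
The first bound follows from $s!\ge(s/e)^s$, and the second from $\log(8n/j)\le3\log(2n/j)$. Nothing else about the weights will be used. Also, $\log(8n/s)=L+\log(4/e)\le\frac54L$, so $sw_s^2\le5\sigma^2sL$.

Let $\theta$ be $s$-sparse, and put $u=\theta-\hat\theta$ and $F=\mathcal L+J$. By (1) and the convexity of $J$, for $0<\eta<1$,
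$$F(\hat\theta)\le F(\hat\theta+\eta u)\le(1-\eta)F(\hat\theta)+\eta F(\theta)-\tfrac12\eta(1-\eta)q(u).$$
Subtract $F(\hat\theta)$, divide by $\eta$ and let $\eta\to0$. This gives $F(\hat\theta)+\frac12q(u)\le F(\theta)$, that is,
$$q(\hat\theta-\theta_0)+q(u)\le q(\theta-\theta_0)+2\langle\xi,u\rangle+2J(\theta)-2J(\hat\theta).\tag{5}$$

Write $\beta=\sum_{j>s}\lambda_ju_j^\#$. We claim that
$$J(u)\le\Lambda|u|+\beta,\tag{6}$$
$$2J(\theta)-2J(\hat\theta)\le2\Lambda|u|-2\beta,\tag{7}$$
$$2\langle\xi,u\rangle\le2\sigma\sqrt{5sL+4Y}\,|u|+\beta.\tag{8}$$
Inequality (6) is Cauchy–Schwarz, and (8) follows from (3).

For (7), number the coordinates so that $|\theta_1|\ge\dots\ge|\theta_s|$, $\theta_j=0$ for $j>s$, and $|u_{s+1}|\ge\dots\ge|u_n|$. Then $J(\theta)=\sum_j\lambda_j|\theta_j|$ and $J(\hat\theta)\ge\sum_j\lambda_j|\theta_j-u_j|$. Hence
$$J(\theta)-J(\hat\theta)\le\sum_{j\le s}\lambda_j|u_j|-\sum_{j>s}\lambda_j|u_j|.$$
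The first sum is at most $\Lambda|u|$. For $j>s$, at most $j-1$ coordinates exceed $|u_j|$ in modulus, so $|u_j|\ge u_j^\#$. This proves (7).

Add (6)–(8) to (5). The terms in $\beta$ cancel, and we obtain
$$q(\hat\theta-\theta_0)+q(u)+J(u)\le q(\theta-\theta_0)+D(Y)\,|u|,\tag{9}$$
where $D(y)=3\tau\sqrt{sL}+\frac{2\tau}{13}\sqrt{5sL+4y}$. Since $(3+\frac6{13})^2<12$,
$$D(y)^2\le12\tau^2\max\{sL,y\}.\tag{10}$$

**Step 3: the good event.** Put $\Delta=\hat C-C_\infty$ and $r=\kappa_{\min}/(6d)$. Apply (H) to the $d^2$ unit vectors $e_i$ and $(e_i\pm e_j)/\sqrt2$, $i<j$. With probability at least $1-d^2H(T,r)$, all of them satisfy $|x^\top\Delta x|\le r$.

An off-diagonal entry $\Delta_{ij}$ is half the difference of the values at $(e_i\pm e_j)/\sqrt2$. So every entry of $\Delta$ then has modulus at most $r$, and $\|\Delta\|_{\rm op}\le dr$. Consequently the event
$$G=\{\|\Delta\|_{\rm op}\le\kappa_{\min}/6\}\cap\{Y\le\log(2/\varepsilon)\},$$
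which is contained in $Q$, has the probability stated in the theorem. By (10), $D(Y)^2\le12\tau^2M$ on $G$.

**Step 4: completing the square.** Let $\kappa$ be the least eigenvalue of $\hat C$, so that $q(v)\ge\kappa|v|^2$ for all $v$. We have $\kappa\ge\frac12\kappa_{\min}$ on $Q$ and $\kappa\ge\frac56\kappa_{\min}$ on $G$.

*Part (a).* On $G$,
$$D(Y)|u|-q(u)\le \frac{D(Y)^2}{4\kappa}\le\frac{8\tau^2M}{\kappa_{\min}}.$$
Insert this in (9).

*Part (b).* With $\theta=\theta_0$, inequality (9) reads $2q(u)+J(u)\le D(Y)|u|$. Doubling it gives, on $Q$,
$$q(\hat\theta-\theta_0)+2J(\hat\theta-\theta_0)\le2D(Y)|u|-3\kappa|u|^2\le\frac{D(Y)^2}{3\kappa}.\tag{11}$$
For any $s$-sparse $\theta$, the difference $\theta-\theta_0$ is $2s$-sparse. Hence
$$2J(\theta-\theta_0)\le2\sqrt2\,\Lambda|\theta-\theta_0|\le q(\theta-\theta_0)+\frac{2\Lambda^2}\kappa .$$
Add this to (11) and use the triangle inequality for $J$. On $G$, the remainder is at most $(4+2)\tau^2M/\kappa\le8\tau^2M/\kappa_{\min}$.

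*Part (c).* The function $D^2$ is increasing and concave, and $\mathbb E[Y\mathbf 1_Q]\le1\le sL$. By Jensen's inequality and (10),
$$\mathbb E\big[\mathbf 1_QD(Y)^2\big]\le\mathbb E\big[D(Y\mathbf 1_Q)^2\big]\le D(1)^2\le12\tau^2sL .$$
Now take expectations in (11), using $\kappa\ge\kappa_{\min}/2$ on $Q$. $\square$

## 5. Proof of Theorem 2

**The hypotheses.** There are $U=d(d-1)/2$ positions above the diagonal. Put
$$m=\lfloor(s-d)/2\rfloor,\qquad K=2\lfloor U/m\rfloor,\qquad h=\tfrac m2\log K,\qquad a^2=\frac{\log K}{8T}.$$
Then $2\le m\le U$ and $K\ge2$. If $m\le3$, then $K\ge4$ because $U\ge6$. So in all cases $h\ge\log4$.

Choose $m$ disjoint blocks, each consisting of $K/2$ positions above the diagonal. A word $v\in\{1,\dots,K\}^m$ selects one position and one sign in each block. Let $B_v$ be the antisymmetric matrix with these signs at these positions and zeros elsewhere above the diagonal. Set
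$$A_v=\tfrac12I+aB_v .$$
This matrix has $d+2m\le s$ nonzero entries, and its eigenvalues have real part $\frac12$. Since $e^{-tA_v}$ is $e^{-t/2}$ times an orthogonal matrix, the stationary law is $N(0,I)$. The same holds for the drift $\frac12I$.

Let $P_v$ and $P_*$ be the path laws for the drifts $A_v$ and $\frac12I$. Their initial laws agree, so Girsanov's formula gives
$$\mathrm{KL}(P_v\|P_*)=\frac12\mathbb E_v\int_0^T|aB_vX_t|^2dt=Tma^2=\frac h4 .$$

**Counting.** Put $\delta=\frac a2(m/3)^{1/p}$ and $E_v=\{\|\hat A-A_v\|_p<\delta\}$. Let $\rho$ denote Hamming distance between words. Each block in which $v$ and $v'$ differ contributes at least $4a^p$ to $\|A_v-A_{v'}\|_p^p$. So if $E_v$ and $E_{v'}$ both occur, then $\rho(v,v')<m/12$.

For a given $v$, the number of such words $v'$ is at most
$$\sum_{v'}K^{2(m/12-\rho(v,v'))}=K^{m/6}\Big(1+\frac{K-1}{K^2}\Big)^m\le K^{m/2}=e^h,$$
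because $1+(K-1)/K^2\le5/4\le K^{1/3}$. Thus at most $e^h$ of the $e^{2h}$ events $E_v$ occur at once. In particular, some $v$ satisfies $P_*(E_v)\le e^{-h}$.

**Change of measure.** For bounded $f$, Jensen's inequality gives $\mathbb E_vf\le\mathrm{KL}(P_v\|P_*)+\log\mathbb E_*e^f$. For this $v$ and $f=h\mathbf 1_{E_v}$, we get
$$hP_v(E_v)\le\frac h4+\log2\le\frac{3h}4 .$$
Hence $P_v(\|\hat A-A_v\|_p\ge\delta)\ge\frac14$.

It remains to compare $\delta$ with $\psi$. Since $s\ge2d\ge8$, we have $m\ge(s-d-1)/2\ge3s/16$. Since $s\le d^2$, we have $K\ge U/m\ge d(d-1)/(s-d)\ge d^2/s$. Therefore $\log(ed^2/s)\le1+\log K\le\frac52\log K$, and
$$\delta\ge\frac{\psi}{32\sqrt{20}}\ge\frac\psi{144}.\qquad\square$$

## 6. Comparison with the original statements

Nothing in this section is needed for the proofs above.

**Oracle inequalities.** Take $s=\|\Sigma^{-1}A_0\|_0$. In the notation of [DS], $q(u)=\|uX\|_{L^2}^2$ and $Q=Q_T(\kappa_{\min}/2)$.

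- Their Proposition 2.2 follows from Theorem 1(b), with $\lambda_T=\tau\sqrt L$.
- Their Proposition 2.4 follows from Theorem 1(a), with $\tau=2c_S/\sqrt T$.

Their remainders have $\log(4/\varepsilon)$ where ours has $\log(2/\varepsilon)$, and their failure probability is larger. Proposition 2.2 is printed with $2\lambda_T\|\cdot\|_1$ on the left, although its proof yields $\lambda_T\|\cdot\|_1$. Part (b) proves the stronger, printed form.

**Corollaries.** Corollaries 2.3 and 2.5 follow by taking $\theta=\theta_0$. One uses $q(u)\ge\frac12\kappa_{\min}|u|^2$ on $Q$ and, for Slope, $J(u)\ge\tau\sqrt{\log2}\,\|u\|_1$. Corollary 2.6 follows from the same two bounds after dividing Theorem 1(c) by $\mathbb P(Q)$.

**The range of tuning parameters.** The condition in [DS] is $\tau\ge2c_*\sqrt{\kappa_{\max}/T}$, where
$$c_*=c_0\big(\sqrt{3\pi/\log2}+\sqrt{300}\big)$$
and $c_0$ is any universal constant for which their Lemma 3.2 holds. Every such choice gives $c_*>8$, so Theorem 1 covers their whole range.

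To see this, apply that lemma to the singleton $\{1\}$ in the scalar Gaussian model. It states that, for all $x>0$,
$$\mathbb P\big(\mathbf 1_{Q_T(\kappa_{\max})}\,\xi>c_0x\sqrt{12\kappa_{\max}/T}\big)\le2e^{-x^2}.$$
Let $T\to\infty$. Ergodicity and the martingale central limit theorem give $\mathbb P(g>\sqrt{12}\,c_0x)\le2e^{-x^2}$ for a standard normal $g$. Letting $x\to\infty$ forces $c_0\ge1/\sqrt6$, and hence $c_*>8.5$.

**The lower bound.** Theorem 2.7 of [DS], in which $s\le d^2$ is implicit, concerns a nondecreasing loss $\ell\not\equiv0$ with $\ell(0)=0$. Choose $x_0$ with $\ell(x_0)>0$. Theorem 2 gives
$$\inf_{\hat A}\sup_{A_0}\mathbb E_{A_0}\,\ell\big(144\,x_0\,\psi^{-1}\|\hat A-A_0\|_p\big)\ge\ell(x_0)/4,$$
where $A_0$ ranges over the $s$-sparse drifts of the model. This is their statement.

**Verifying (H).** Condition (H) is a hypothesis of the main results. It is verified separately in [DS, Proposition 4.2] when $\mathbb E|Z_1|^4<\infty$, and this too has a short proof.

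Write $X_t=e^{-tA_0}X_0+V_t$, with $V_t$ independent of $X_0$. The variable $X_0$ has the law of $\sum_{k\ge0}e^{-kA_0}V^{(k)}$ for independent copies $V^{(k)}$ of $V_1$, so $\mathbb E|X_0|^4<\infty$. For a unit vector $x$, put $f_t=x^\top e^{-tA_0}X_0$. By independence,
$$\operatorname{Cov}\big((x^\top X_0)^2,(x^\top X_t)^2\big)=\operatorname{Cov}\big(f_0^2,\;f_t^2+2f_t\,x^\top\mathbb EV_t\big).$$
Since $\mathbb EV_t=(I-e^{-tA_0})\mathbb EX_0$ is bounded, this covariance decays exponentially in $t$, uniformly in $x$. Hence $\operatorname{Var}(x^\top\hat Cx)\le c/T$, with $c$ depending on $A_0$ and $Z$. Chebyshev's inequality gives (H) with $H(T,r)=c/(Tr^2)$.

The failure probability in Theorem 1 is then at most $\varepsilon/2+36c\,d^4/(T\kappa_{\min}^2)$. This removes the exponential factor in $d$ from the observation time required in [DS], a drawback pointed out in [DJ].
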